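\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\Re}{\RE}
\renewcommand{\Im}{\IM}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\begin{flushleft}
{\Large\bf Singular spectrum of selfadjoint Toeplitz operators\\[1mm] on multiply connected domains}
\end{flushleft}
\begin{center}
Claude\\
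Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study selfadjoint Toeplitz operators with arbitrary nonconstant bounded symbols on the weighted Hardy spaces of a plane domain with $g$ holes. For every $g$ and every symbol, we show that for almost every weight the operator is purely absolutely continuous on its essential spectrum. This extends a theorem of M.~Rosenblum from the disc, and ``almost every'' cannot be replaced by ``every''. For all weights, eigenvalues have multiplicity at most $\lfloor\frac{g+1}2\rfloor$, which is sharp. The singular continuous part has multiplicity at most $\lfloor\frac{g-1}2\rfloor$, is carried by a set of dimension at most $\frac12$, and vanishes for smooth symbols.
\end{abstract}

\begin{flushleft}
{\small{\bf AMS MSC 2020:} 47\,B\,35, 47\,A\,10, 30\,H\,10, 30\,E\,20}
\end{flushleft}

\section{Introduction}

This paper is concerned with the spectral type of selfadjoint Toeplitz operators over finitely connected domains. Such an operator is specified by three pieces of data:
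\begin{enumerate}[$(1)$]
\item A bounded domain $D\subseteq\C$ whose boundary $\Gamma$ consists of disjoint analytic Jordan curves $\Gamma_0,\dots,\Gamma_g$.
\item A nonconstant real symbol $\varphi\in L^\infty(\Gamma)$.
\item A weight $\chi>0$ on $\Gamma$ with $\log\chi\in L^\infty(\Gamma)$.
\end{enumerate}
Let $m$ be harmonic measure at a point $a\in D$, and let $H^2\subseteq L^2(m)$ be the Hardy space of $D$. The Toeplitz operator $T$ is the compression of multiplication by $\varphi$ in $L^2(\chi\,dm)$ to $H^2$. We will see that, up to unitary equivalence, the weight enters only through a point of a $g$-dimensional torus.

For $g=0$, Rosenblum \cite{Ro} proved that $T$ is purely absolutely continuous, however irregular $\varphi$ may be. For $g\ge1$ this is false. The essential spectrum, found by M.B.~Abrahamse \cite{Ab}, can have gaps, and these can contain eigenvalues. The problem is what remains of Rosenblum's theorem: does $T$ have any singular spectrum besides discrete eigenvalues?

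The absolutely continuous part was analyzed by J.D.~Pincus and J.~Xia \cite{PX}. The work closest to ours is that of K.F.~Clancey \cite{Cl}, who expressed the resolvent through theta functions of the double of $D$ and drew conclusions about the spectral resolution. His formula was extended to all representing measures in \cite{AE}. Eigenvalues were studied in \cite{AC} and, using the whole family of Hardy spaces of an annulus, in \cite{Br}. As far as we know, these works leave the problem open for general symbols and general $g$.

Our results hold for every connectivity. Informally, they say the following.
\begin{enumerate}[{\rm(I)}]
\item For each symbol and almost every weight, the singular spectrum consists only of discrete eigenvalues. Exceptional weights with embedded eigenvalues do exist.
\item For every weight, the multiplicity of the singular spectrum is at most about $g/2$. On the singular continuous part it is strictly smaller than the number of independent solutions of an associated homogeneous boundary problem.
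\item For every weight, the singular continuous part is thin, and for smooth symbols it is absent.
\end{enumerate}
No condition on the critical points of $\varphi$ is imposed in (III). In particular, multiplication by $\varphi$ may itself have singular continuous spectrum.

Several ingredients come from elsewhere. Proposition~\ref{resolvent} is an operator form of Clancey's formula. Averaging spectral measures over a parameter is familiar from rank one perturbations \cite{SiW,CMR}; here the average is taken over the torus of weights. Computing multiplicity as the rank of a limit of a matrix Herglotz function is the method of I.S.~Kac \cite{Ka}, which S.~Simonov and H.~Woracek \cite{SW} combined with Poltoratski's theorem. The dimension count in Lemma~\ref{clifford} is a classical proof of Clifford's theorem, and the inequality in \S2.4 is of the type studied in \cite{FY}.

The paper is organized as follows. Section~2 collects tools. In Section~3 we reduce the resolvent to a family of Fredholm operators depending on $g$ complex parameters, compute its average over the weights, and treat eigenvalues. Section~4 deals with the singular continuous part and completes the proofs. Its main step is a logarithmic growth estimate for the inverse of a resolvent matrix. An appendix contains examples.

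One question is not settled here. For large $g$, can a nonsmooth symbol together with an exceptional weight produce singular continuous spectrum? Our results restrict such spectrum but do not exclude it.

\subsection*{Precise formulation of the results}

From now on $g\ge1$. We identify $s\in\C^g$ with the function on $\Gamma$ which equals $0$ on $\Gamma_0$ and $s_j$ on $\Gamma_j$. For $s\in\R^g$, let $T_s$ be the operator given by the data $D,\varphi,e^s\chi$, and let $E_s$ be its spectral measure. Thus $s$ rescales the contributions of the boundary curves to the norm.

\begin{theorem}[\cite{Ab}]\label{ess}
The essential spectrum of $T_s$ is
\[
\Sigma:=\bigcup_{j=0}^g\Big[\essinf_{\Gamma_j}\varphi,\ \esssup_{\Gamma_j}\varphi\Big].
\]
\end{theorem}

\noindent
The next two theorems are our main results.

\begin{theorem}\label{main1}
Let data $(1)$--$(3)$ be given. For Lebesgue almost every $s\in\R^g$, the restriction of $T_s$ to the range of $E_s(\Sigma)$ is absolutely continuous.
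\end{theorem}

\begin{theorem}\label{main2}
Let $T$ be given by arbitrary data $(1)$--$(3)$.
\begin{enumerate}[$(i)$]
\item Each eigenvalue has multiplicity at most $\lfloor\frac{g+1}2\rfloor$. For every $g$ there are data for which this bound is attained.
\item The singular continuous part has multiplicity at most $\lfloor\frac{g-1}2\rfloor$.
\item The singular continuous part is carried by a set of Hausdorff dimension at most $\frac12$.
\item If $\varphi\in C^{2g+1}(\Gamma)$, then $T$ has no singular continuous spectrum.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Function theory on $D$}

Let $m_b$ be harmonic measure at $b\in D$, so that $m=m_a$. Let $\mc R$ be the algebra of rational functions with poles off $\overline D$; it is dense in $H^2$. Unless indicated otherwise, $H^2$ carries the inner product of $L^2(m)$, and $k_b$ is its reproducing kernel at $b$. The compression to $H^2$ of multiplication by $\psi$ in $L^2(m)$ is written $T(\psi)$. The coordinate in $D$ is called $w$.

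Put $u_j(b):=m_b(\Gamma_j)$, and define real functions $v_j$ on $\Gamma$ by
\[
v_j\,dm=\frac1{2\pi}\,\partial_nu_j\,|dw|,\qquad j=1,\dots,g,
\]
where $\partial_n$ is the outer normal derivative. We use the following standard facts, see \cite{Fi,Ab,Cl}.
\begin{enumerate}[{\rm(F1)}]
\item The functions $v_j$ form a basis of the space $\mc N$ of all $v\in L^1(m)$ which annihilate $\mc R+\overline{\mc R}$. The matrix $\Pi:=(\int_{\Gamma_k}v_j\,dm)_{j,k=1}^g$ is invertible.
\item The Poisson integral of $u$ has flux $2\pi\int uv_j\,dm$ through $\Gamma_j$. The Green function with pole at $b$ has flux $-2\pi u_j(b)$. A real $u\in L^2(m)$ orthogonal to $\mc N$ is the real part of a function in $H^2$, and this function is bounded if $u$ is smooth. Each $k_b$ is bounded.
\item If $F\in L^2(m)$ annihilates $\mc R$, then $F\,dm=F_1\,dw$ with $F_1\in H^2$.
\item For $v\in\mc N$ we have $v\,dm=V\,dw$ with $V$ holomorphic near $\overline D$. These are exactly the restrictions of the holomorphic differentials on the double of $D$. A nonzero such differential has $2g-2$ zeros on the double.
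\item If $\psi$ is continuous and has no zeros, then $T(\psi)$ is Fredholm.
\end{enumerate}
We write $\mathbb S$ for the unit sphere in the space of real elements of $\mc N$.

By (F1) there is a bounded linear map $\kappa:L^1(m)\to\C^g$ determined by
\[
\int(\ell-\kappa\ell)\,v\,dm=0,\qquad v\in\mc N .
\]
It commutes with complex conjugation, and $\kappa s=s$ for $s\in\C^g$.

By (F2), $\log\chi-\kappa\log\chi=\log|F|^2$ for an invertible $F\in H^\infty$. Multiplication by $F$ is a unitary equivalence between the Toeplitz operators with weights $e^s\chi$ and $e^{s+\kappa\log\chi}$. \emph{We therefore assume from now on that $\chi=1$.}

Similarly, for each $\lambda$ in the lattice $\Lambda:=2\Pi^{-1}\Z^g$ there is an invertible $F_\lambda\in H^\infty$ with $|F_\lambda|^2=e^\lambda$ on $\Gamma$. It satisfies $\log|F_\lambda(b)|^2=\int\lambda\,dm_b$.

\subsection{Boundary values of Cauchy transforms}

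For a complex measure $\sigma$ on $\R$ and $z\in\C^+$, put
\[
\mc C\sigma(z):=\int\frac{d\sigma(t)}{t-z},\qquad
\mc P\sigma(z):=\int\frac{\Im z}{|t-z|^2}\,d\sigma(t).
\]
Let $I_r(x):=[x-r,x+r]$. The next theorem combines differentiation of measures, the relative Fatou theorem \cite{Do}, and Poltoratski's theorem \cite{Po}.

\begin{theorem}\label{limits}
Let $\mu$ be a finite positive measure and $\sigma$ a complex measure. Let $D_\mu\sigma$ be the density of the $\mu$-absolutely continuous part of $\sigma$. For almost every $x$ with respect to the singular part of $\mu$, we have $\mc P\mu(z)\to\infty$ and
\[
\lim_{r\downarrow0}\frac{\sigma(I_r(x))}{\mu(I_r(x))}
=\lim\frac{\mc P\sigma(z)}{\mc P\mu(z)}
=\lim\frac{\mc C\sigma(z)}{\mc C\mu(z)}=D_\mu\sigma(x)
\]
as $z\to x$ nontangentially.
\end{theorem}

\noindent
For $z\in\C^+$ let $\ell_z:=\log(\varphi-z)$, with imaginary part in $(-\pi,0)$, and put
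\[
q_b(z):=\exp\Big(-\int\ell_z\,dm_b\Big).
\]
Choose a function on the unit circle with the same distribution as $\varphi$ has under $m_b$. Then $q_b$ is the diagonal resolvent element, at the vector $1$, of the corresponding Toeplitz operator on the disc. We use Rosenblum's theorem in the resulting form.

\begin{theorem}[\cite{Ro}, see also \cite{SY}]\label{rosenblum}
We have $q_b=\mc C\rho_b$ with an absolutely continuous probability measure $\rho_b$.
\end{theorem}

\subsection{The multiplicity function}

Fix $s\in\R^g$. Let $(\cdot,\cdot)_s$ and $k^s_b$ be the inner product and the reproducing kernels for the weight $e^s$. Put
\[
\mu^s_{bc}:=(E_s(\cdot)k^s_c,k^s_b)_s,\qquad G_s(z;b,c):=\mc C\mu^s_{bc}(z).
\]
The embedding $J$ of the weighted Hardy space into the Bergman space of $D$ with weight $\|k_b\|^{-2}$ is injective and Hilbert--Schmidt. Hence $\mu:=\tr JE_s(\cdot)J^*$ is a finite measure equivalent to $E_s$. Moreover, $JE_s(\cdot)J^*$ has a positive density of trace one with respect to $\mu$, and the rank of this density is the spectral multiplicity function $N(x)$ of $T_s$; see \cite{Be}.

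Let $\omega(x;b,c)$ be the kernel of the density. It is positive semidefinite, holomorphic in $b$ and antiholomorphic in $c$, and
\begin{equation}\label{omega}
d\mu^s_{bc}=\omega(x;b,c)\,d\mu,\qquad \omega(x;b,b)\le C_b .
\end{equation}
Fix a countable dense set $D_0\subseteq D$. Then $N(x)$ is the largest rank of a matrix $(\omega(x;b_i,b_j))$ with $b_i\in D_0$.

Put $M:=\mc C\mu$, and let $\nu$ be the distribution of $\varphi$ under $m$.

\begin{definition}\label{typical}
A point $x\in\R$ is \emph{typical} for $T_s$ if the following hold.
\begin{enumerate}[$(i)$]
\item $\nu(\{x\})=0$, and $\omega(x;b,b)>0$ for some $b\in D_0$.
\item $\nu(I_r(x))=O(\mu(I_r(x)))$ and $\mu_{ac}(I_r(x))=o(\mu(I_r(x)))$ as $r\downarrow0$.
\item As $z\to x$ nontangentially, $\Im M(z)\to\infty$ and, for all $b,c\in D_0$,
\[
\frac{G_s(z;b,c)}{M(z)}\to\omega(x;b,c),\qquad
\frac{\mc P\mu^s_{bc}(z)}{\Im M(z)}\to\omega(x;b,c),\qquad
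\frac{q_b(z)}{M(z)}\to0 .
\]
\end{enumerate}
\end{definition}

\noindent
By Theorems~\ref{limits} and \ref{rosenblum}, $\mu_{sc}$-almost every point is typical.

\subsection{A Bernstein inequality}

\begin{lemma}\label{bernstein}
Let $H_1,\dots,H_p$ be holomorphic near $0\in\C^k$. There are $\varepsilon,C>0$ and $d\in\mathbb N$ with the following property. If $c\in\C^p$, $|\zeta|,|\delta|<\varepsilon$ and $0<\varrho\le1$, then $h(\tau):=\sum_ic_iH_i(\zeta+\tau\delta)$ satisfies
\[
|h(1)-h(0)|\le C\varrho^{-d}\max_{|\tau|\le\varrho}|h(\tau)-h(0)| .
\]
\end{lemma}

\begin{proof}
We use the Bautin ideal as in \cite{FY}. Write $h(\tau)=\sum_na_n(c,\zeta,\delta)\tau^n$. On a small polydisc $U$ about the origin, the $a_n$ are holomorphic and $|a_n|\le C2^{-n}$. The ideal generated by the germs $a_n$, $n\ge1$, at the origin is generated by $a_1,\dots,a_d$ for some $d$.

The division theorem with bounds \cite{He} provides a smaller polydisc $U'$ and a constant $C'$ such that every bounded holomorphic function $f$ on $U$ with germ in this ideal equals $\sum_{i=1}^df_ia_i$ on $U'$, with $|f_i|\le C'\sup_U|f|$. Therefore
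\[
\sum_{n\ge1}|a_n|\le C''\max_{1\le i\le d}|a_i|\qquad\text{on }U' .
\]
Cauchy's estimates give the assertion for small $c$, and both sides of it are homogeneous in $c$.
\end{proof}

\section{The resolvent}

\subsection{Reduction to locally constant symbols}

For $\zeta\in\C^g$ put $B(\zeta):=T(e^\zeta)$. By (F5) this is an entire family of Fredholm operators. Their index is zero, since $B(0)=I$. If $M_F$ denotes multiplication by $F$ on $H^2$, then
\begin{equation}\label{period}
B(\zeta+\lambda)=M_{F_\lambda}^*B(\zeta)M_{F_\lambda},\qquad\lambda\in\Lambda .
\end{equation}
Whenever $T(e^\ell)$ is invertible, we set $K_\ell(b,c):=(T(e^\ell)^{-1}k_c,k_b)$. This applies to every $\ell$ in the open convex set
\[
\mc S:=\{\ell\in L^\infty:\ \esssup\Im\ell-\essinf\Im\ell<\pi\},
\]
because a rotation of $e^\ell$ then has real part bounded below by a positive constant. Define
\[
\alpha_b(\ell):=\int(\ell-\kappa\ell)\big(\overline{k_b}-\tfrac12\big)\,dm,\qquad
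\beta_b(\ell):=\int(\ell-\kappa\ell)\big(k_b-\tfrac12\big)\,dm .
\]
These functionals are bounded on $L^1(m)$ and vanish on $\C^g$. By (F2), for $\ell\in L^\infty$ we may write $\ell-\kappa\ell=h_1+\overline{h_2}$ with $h_1,h_2\in H^2$ and $h_1(a)=\overline{h_2(a)}$. Then
\begin{equation}\label{alphabeta}
\alpha_b(\ell)=h_1(b),\qquad\beta_b(\ell)=\overline{h_2(b)},\qquad
\alpha_b(\ell)+\beta_b(\ell)=\int(\ell-\kappa\ell)\,dm_b .
\end{equation}

\begin{lemma}\label{gauge}
Let $\ell\in\mc S$ and $\lambda\in\Lambda$. Then $B(\kappa\ell-\lambda)$ is invertible, and
\[
K_\ell(b,c)=\frac{e^{-\alpha_b(\ell)}}{F_\lambda(b)}\;K_{\kappa\ell-\lambda}(b,c)\;
\frac{e^{-\beta_c(\ell)}}{\overline{F_\lambda(c)}} .
\]
\end{lemma}

\begin{proof}
By \eqref{period} and the identity $M_F^*k_c=\overline{F(c)}k_c$, it suffices to treat $\lambda=0$. If $\ell$ is smooth, then $h_1,h_2$ are bounded and
\[
T(e^\ell)=M_{e^{h_2}}^*B(\kappa\ell)M_{e^{h_1}},
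\]
which gives both assertions.

For general $\ell$, mollify on each boundary curve and add a correction from $\C^g$ tending to zero. This gives smooth, uniformly bounded functions $\ell_n\to\ell$ a.e.\ with $\kappa\ell_n=\kappa\ell$. For large $n$ their imaginary parts lie in one interval of length less than $\pi$. So the operators $T(e^{\ell_n})^{-1}$ are uniformly bounded and converge strongly to $T(e^\ell)^{-1}$. The formula passes to the limit.
\end{proof}

\noindent
Put $\xi(z):=\kappa\ell_z$. This function is holomorphic on $\C^+$ and has bounded imaginary part.

\begin{proposition}\label{resolvent}
Let $s\in\R^g$, $z\in\C^+$, $\lambda\in\Lambda$, and $\zeta:=s+\xi(z)-\lambda$. Then
\[
G_s(z;b,c)=K_{s+\ell_z}(b,c)=A_b\,K_\zeta(b,c)\,A'_c,
\]
where $A_b=e^{-\alpha_b(\ell_z)}/F_\lambda(b)$ and $A_c'=e^{-\beta_c(\ell_z)}/\overline{F_\lambda(c)}$. If $s$ and $\zeta$ stay in bounded sets, then
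\begin{equation}\label{Abound}
|A_b|+|A'_b|\le C_b\,|q_b(z)|^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The function $f=(T_s-z)^{-1}k_c^s$ satisfies $\int e^s(\varphi-z)f\overline h\,dm=\overline{h(c)}$ for all $h\in H^2$. This says that $T(e^{s+\ell_z})f=k_c$, and Lemma~\ref{gauge} gives the formula.

The imaginary part of $\ell_z$ makes a bounded contribution to $\alpha_b$ and $\beta_b$, and on real functions these functionals are complex conjugates. By \eqref{alphabeta}, both $\log|A_b|$ and $\log|A_b'|$ equal
\[
-\frac12\int\big(\Re\ell_z-\Re\xi(z)+\lambda\big)\,dm_b+O(1)=\frac12\log|q_b(z)|+O(1).\qedhere
\]
\end{proof}

\subsection{Averaging over the weights}

Put $\Phi_b(\zeta):=e^{\int\zeta\,dm_b}K_\zeta(b,b)$. By Lemma~\ref{gauge} this function is holomorphic on the convex tube $\kappa(\mc S)$, and by \eqref{period} it is $\Lambda$-periodic. Lemma~\ref{gauge} and \eqref{alphabeta} give
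\begin{equation}\label{diag}
K_\ell(b,b)=e^{-\int\ell\,dm_b}\,\Phi_b(\kappa\ell),\qquad\ell\in\mc S .
\end{equation}

\begin{proposition}\label{average}
If $Z\subseteq\R$ is a Borel set of Lebesgue measure zero, then $E_s(Z)=0$ for almost every $s\in\R^g$.
\end{proposition}

\begin{proof}
Let $Q$ be any translate of a fundamental parallelepiped of $\Lambda$. The function $\zeta\mapsto\int_Q\Phi_b(s+\zeta)\,ds$ is holomorphic on the tube and invariant under all real translations. Hence it is a constant $c_b$. By \eqref{diag},
\[
\int_Qe^{\int s\,dm_b}\,G_s(z;b,b)\,ds=q_b(z)\int_Q\Phi_b(s+\xi(z))\,ds=c_b\,q_b(z).
\]
Consequently $\int_Qe^{\int s\,dm_b}\mu^s_{bb}\,ds=c_b\rho_b$. By Theorem~\ref{rosenblum}, for almost every $s$ we have $\mu^s_{bb}(Z)=0$ for all $b\in D_0$. The kernels $k_b^s$, $b\in D_0$, span a dense subspace.
\end{proof}

\noindent
We will apply this proposition to the complement of the following set, which does not depend on $s$.

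\begin{definition}
Let $R_n$ be the set of all $x\in\R$ such that $\log|\varphi-x|\in L^1(m)$ and $|\xi'(z)|\le n$ in the cone $|\Re z-x|\le\Im z$. The points of $R:=\bigcup_nR_n$ are called \emph{regular}.
\end{definition}

\noindent
The components of $\xi'(z)=-\kappa\big((\varphi-z)^{-1}\big)$ are Cauchy transforms of finite measures. Hence Lebesgue almost every point is regular.

If $\log|\varphi-x|\in L^1(m)$, then $\ell_{x+i\eta}$ converges in $L^1(m)$, as $\eta\downarrow0$, to
\[
\ell_x:=\log|\varphi-x|-i\pi\,1_{\{\varphi<x\}} .
\]
We then put $\xi(x):=\kappa\ell_x$. The function $\xi$ is Lipschitz on each $R_n$, since two points $x,x'\in R_n$ can be joined within their cones by a path of length $\sqrt2\,|x-x'|$.

\subsection{The point spectrum}

\begin{lemma}\label{clifford}
For all $\zeta\in\C^g$, $s\in\R^g$ and $x\in\R$, the spaces $\ker B(\zeta)$ and $\ker(T_s-x)$ have dimension at most $\frac{g+1}2$.
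\end{lemma}

\begin{proof}
Let $\psi$ be $e^\zeta$ or $e^s(\varphi-x)$, respectively. The space in question is $\ker T(\psi)$, and in both cases $\ker T(\psi)^*$ has the same dimension. Choose subspaces of finite dimension $n\ge1$ in these two kernels.

If $f$ lies in the first and $h$ in the second, then $\psi f\overline h$ annihilates $\mc R$ and $\overline{\mc R}$, and so belongs to $\mc N$. A nonzero element of $H^2$ is nonzero almost everywhere, and $\psi\ne0$. Thus the linear map $f\otimes\overline h\mapsto\psi f\overline h$ has no nonzero elementary tensor in its kernel. Elementary tensors form a projective variety of dimension $2n-2$, which meets every projective subspace of codimension at most $2n-2$. Hence $g\ge2n-1$.
\end{proof}

\noindent
Let $\Sigma^\circ$ be the union of the interiors of the $g+1$ intervals in Theorem~\ref{ess}. The set $\Sigma\setminus\Sigma^\circ$ is finite.

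\begin{proposition}\label{embedded}
For almost every $s\in\R^g$, the operator $T_s$ has no eigenvalue in $R\cap\Sigma^\circ$.
\end{proposition}

\begin{proof}
\textit{Step 1; The differential of an eigenfunction:}
Let $T_sf=xf$ with $f\ne0$ and $x\in R\cap\Sigma^\circ$. The function $F:=e^s(\varphi-x)\overline f$ annihilates $H^2$. Hence
\[
v:=fF=e^s(\varphi-x)|f|^2
\]
is a nonzero real element of $\mc N$. Normalize $f$ so that $v\in\mathbb S$. With the notation of (F3) and (F4), we have $V=fF_1$ in $D$.

For a nonzero $h\in H^2$, the Poisson integral of $\log|h|$ minus $\log|h|$ is the sum of the Green potential of the zeros of $h$ and a nonnegative harmonic function. This harmonic function vanishes for $h=V$, because $V$ is holomorphic near $\overline D$. Since $V=fF_1$, it also vanishes for $h=f$. The fluxes of $\log|h|$ belong to $2\pi\Z$, so (F2) gives
\[
\int\log|h|\,v_j\,dm+\sum_{b\in D,\ h(b)=0}u_j(b)\in\Z,\qquad h\in\{f,V\},
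\]
with zeros counted by multiplicity.

Now integrate the identity
\[
s+\log|\varphi-x|=\log|V|+\log\frac{|dw|}{dm}-2\log|f|
\]
against the functions $v_j$. With $u:=(u_1,\dots,u_g)$ we obtain
\begin{equation}\label{abel}
\Pi\big(s+\Re\xi(x)\big)\in c_0+\sum_b\varepsilon_b\,u(b)+\Z^g .
\end{equation}
Here $c_0$ depends only on $D$ and $a$, the sum is over the distinct zeros of $V$ in $D$, and the $\varepsilon_b$ are integers.

\smallskip\noindent\textit{Step 2; Dependence on $v$:}
Let $\mathbb S_k$ be the set of $v\in\mathbb S$ whose differential has exactly $k$ distinct zeros on the double. Given $v_0\in\mathbb S_k$, surround its zeros by small disjoint coordinate discs. Choose the discs about points of $\Gamma$ symmetric under the reflection of the double, and the others disjoint from $\Gamma$.

For $v$ near $v_0$, the number of zeros in each disc is constant, and their mean is a real-analytic function of $v$. If also $v\in\mathbb S_k$, each disc contains just one distinct zero, which is this mean. In a symmetric disc that zero lies on $\Gamma$. Thus the zeros in $D$ are locally Lipschitz functions on $\mathbb S_k$.

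By \eqref{abel}, there is a countable family of Lipschitz maps $\Psi_i$ from subsets of $\mathbb S$ to $\R^g$, independent of $s,x,f$, such that
\begin{equation}\label{param}
s=\Psi_i(v)-\Re\xi(x)\qquad\text{for some }i .
\end{equation}

\smallskip\noindent\textit{Step 3; Counting dimensions:}
The pair $(x,v)$ belongs to the Borel set
\[
X:=\big\{(x,v)\in(R\cap\Sigma^\circ)\times\mathbb S:\ (\varphi-x)v\ge0\text{ a.e.}\big\}.
\]
Fix $x\in R\cap\Sigma^\circ$. On some $\Gamma_j$, both $\{\varphi<x\}$ and $\{\varphi>x\}$ have positive measure. Their closed essential supports cover the connected set $\Gamma_j$, so they have a common point $p$. Every $v$ with $(x,v)\in X$ vanishes at $p$. This is a nontrivial linear condition, since $v_1(p)\ne0$ by Hopf's boundary lemma.

If $g=1$, it follows that $X$ is empty. If $g\ge2$, Fubini's theorem shows that $X$ is a null set in the $g$-dimensional manifold $\R\times\mathbb S$. For $x\in R_n$, the right side of \eqref{param} is Lipschitz in $(x,v)$. Hence all the values of $s$ under consideration lie in a countable union of null sets of $\R^g$.
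\end{proof}

\section{The singular continuous spectrum}

In Stages 1--3 the parameter $s$ is arbitrary and fixed, and we use the notation of \S2.3.

\begin{flushleft}\textbf{Stage 1: Location and size.}\end{flushleft}

\begin{proposition}\label{location}
We have $\mu_{sc}(R)=0$. Moreover, $\mu_{sc}$ is carried by a set of Hausdorff dimension at most $\frac12$.
\end{proposition}

\noindent
Both assertions follow from one lower bound.

\begin{lemma}\label{lower}
Let $x$ be typical and $\log|\varphi-x|\in L^1(m)$. Then there is $c>0$ such that, for small $\eta>0$,
\[
|\xi(x+i\eta)-\xi(x)|\int\frac{d\mu(t)}{|t-x-i\eta|}\ge c .
\]
\end{lemma}

\begin{proof}
Use Proposition~\ref{resolvent} with $\lambda=0$ and $z=x+i\eta$. As $\eta\downarrow0$, the factors $A_b,A_c'$ have finite nonzero limits, and $\zeta\to\zeta_0:=s+\xi(x)$. Since some $G_s(z;b,b)$ is unbounded, $B(\zeta_0)$ is not invertible. Hence
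\[
\|B(\zeta)^{-1}\|\ge\|B(\zeta)-B(\zeta_0)\|^{-1}\ge c\,|\zeta-\zeta_0|^{-1}.
\]
As $B(\zeta_0)$ has index zero and the kernels span a dense subspace, there is a finite sum $Y=\sum c_{ij}(\cdot,k_{b_j})k_{b_i}$ for which $B(\zeta_0)+Y$ is invertible. Put $S:=(B(\zeta)+Y)^{-1}$, which is bounded for $\zeta$ near $\zeta_0$. Then
\[
B(\zeta)^{-1}=S+SYS+SYB(\zeta)^{-1}YS .
\]
It follows that $\|B(\zeta)^{-1}\|\le C+C\max_{i,j}|G_s(z;b_i,b_j)|$. By \eqref{omega}, this maximum is at most $C\int|t-z|^{-1}d\mu(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{location}]
If $x$ is typical and regular, then $|\xi(x+i\eta)-\xi(x)|=O(\eta)$. Lemma~\ref{lower} gives
\[
\mu(\{x\})=\lim_{\eta\downarrow0}\int\frac{\eta\,d\mu(t)}{|t-x-i\eta|}>0 .
\]
There are only countably many such points, so $\mu_{sc}(R)=0$.

Let $\frac12<\gamma<1$, and suppose that $\mu(I_r(x))=O(r^\gamma)$ at a typical point $x$. Then also $\nu(I_r(x))=O(r^\gamma)$, and in particular $\log|\varphi-x|\in L^1(m)$. Summing over dyadic shells about $x$, we get
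\[
|\xi(x+i\eta)-\xi(x)|\le C\int\Big|\log\Big(1-\frac{i\eta}{t-x}\Big)\Big|\,d\nu(t)=O(\eta^\gamma)
\]
and $\int|t-x-i\eta|^{-1}d\mu(t)=O(\eta^{\gamma-1})$. This contradicts Lemma~\ref{lower}.

So $\mu_{sc}$ is carried by the set where $\limsup_{r\downarrow0}r^{-\gamma}\mu(I_r(x))=\infty$. By the Vitali covering lemma this set has $\gamma$-dimensional Hausdorff measure zero. Intersect these sets along a sequence $\gamma\downarrow\frac12$.
\end{proof}

\begin{flushleft}\textbf{Stage 2: Multiplicity.}\end{flushleft}

Let $\mc Z(x)$ be the set of limit points of $s+\xi(x+i\eta)$ in $\C^g/\Lambda$ as $\eta\downarrow0$. Since $\Im\xi$ is bounded, every sequence $\eta_n\downarrow0$ has a subsequence along which a limit exists. By \eqref{period} we may define
\[
r(x):=\max\{\dim\ker B(\zeta):\ \zeta\in\mc Z(x)\}.
\]

\begin{proposition}\label{mult}
We have $N(x)\le r(x)-1$ for $\mu_{sc}$-almost every $x$.
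\end{proposition}

\noindent
In the next three lemmas, $x$ is typical, $z_n=x+i\eta_n$ with $\eta_n\downarrow0$, and $\lambda_n\in\Lambda$ are such that
\[
\zeta_n:=s+\xi(z_n)-\lambda_n\to\zeta_0 .
\]
We put $r:=\dim\ker B(\zeta_0)$.

\begin{lemma}\label{rank}
We have $N(x)\le r$.
\end{lemma}

\begin{proof}
Choose $Y$ of rank $r$ such that $B(\zeta_0)+Y$ is invertible. For large $n$ the operators $S_n:=(B(\zeta_n)+Y)^{-1}$ are uniformly bounded, and
\[
B(\zeta_n)^{-1}=S_n+B(\zeta_n)^{-1}YS_n .
\]
Take finitely many $b_i\in D_0$. By Proposition~\ref{resolvent} and \eqref{Abound}, the matrix $(G_s(z_n;b_i,b_j))$ is the sum of a matrix of rank at most $r$ and a matrix with entries $O(|q_{b_i}(z_n)q_{b_j}(z_n)|^{1/2})$. Divide by $M(z_n)$ and use Definition~\ref{typical}, $(iii)$.
\end{proof}

\noindent
In particular $r\ge1$. Call $(b_1,\dots,b_r)\in D^r$ \emph{admissible} if the evaluation map $\mc E:h\mapsto(h(b_i))_{i=1}^r$ is injective on both $\ker B(\zeta_0)$ and $\ker B(\zeta_0)^*$. Admissible tuples form a dense open set. For such a tuple put
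\[
G(z):=(G_s(z;b_i,b_j))_{i,j=1}^r,\qquad F(z):=-G(z)^{-1}.
\]
These are matrix Herglotz functions, and
\begin{equation}\label{ImF}
\Im F=F^*(\Im G)F .
\end{equation}
The next lemma is the central estimate. It says that $F$ grows at most like a power of a logarithm below the scale $\eta_n$.

\begin{lemma}\label{growth}
Fix an admissible tuple and $A\ge1$. There are $C>0$, $d\in\mathbb N$ and probability measures $\pi_n$ on $\R$ with the following property. Put
\[
L_n(z):=1+\int\log^+\frac1{|t-z|}\,d\pi_n(t).
\]
For each $L\ge1$ and all $n\ge n_0(L)$,
\[
\|F(x+\eta_nz)-F(z_n)\|\le CL^d\,\|\Im F(z_n)\|
\]
whenever $z\in\C^+$, $|z|\le A$ and $L_n(z)\le L$.
\end{lemma}

\begin{proof}
\textit{Step 1; Holomorphic continuation:}
The operator
\[
\begin{pmatrix}B(\zeta)&\mc E^*\\ \mc E&0\end{pmatrix}
\qquad\text{on }H^2\oplus\C^r
\]
is Fredholm of index zero. It is injective at $\zeta_0$. Indeed, let $B(\zeta_0)h+\mc E^*y=0$ and $\mc Eh=0$. Then $y$ is orthogonal to $\mc E\ker B(\zeta_0)^*=\C^r$. So $y=0$, and admissibility gives $h=0$.

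Hence the lower right block $H(\zeta)$ of the inverse is holomorphic near $\zeta_0$. Where $B(\zeta)$ is invertible, $H(\zeta)=-(K_\zeta(b_i,b_j))^{-1}$.

\smallskip\noindent\textit{Step 2; Replacing the increment of the symbol:}
Put $\varphi_n:=(\varphi-x)/\eta_n$ and $\theta_n:=|\varphi_n-i|^{-1}$. The distance of $\Im\ell_{z_n}$ from $\{-\pi,0\}$ is at least $\theta_n$. Since $\nu(\{x\})=0$, we have $\int\theta_n\,dm\to0$. For $|z|\le A$, the increment
\[
\delta:=\ell_{x+\eta_nz}-\ell_{z_n}=\log\frac{\varphi_n-z}{\varphi_n-i}
\]
satisfies
\[
|\delta|\le C\,\theta_n\Big(1+\log^+\frac1{|\varphi_n-z|}\Big).
\]

The components of $\kappa$ and the functionals $\alpha_{b_i},\beta_{b_i}$ are integrals against bounded functions. Let $\mc M$ be the span of these functions, and let $p:=\dim\mc M$. Choose an Auerbach basis $e_1,\dots,e_p$ of $\mc M$ for the norm $\int|e|\theta_n\,dm$. Its elements have norm one, and every $e\in\mc M$ of norm one satisfies $|e|\le\sum_k|e_k|$. Let $\pi_n$ be the image under $\varphi_n$ of the probability measure $p^{-1}\theta_n\sum_k|e_k|\,dm$.

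If $L_n(z)\le L$, we obtain
\[
\Big|\int\delta\,e\,dm\Big|\le C_1L\int|e|\,\theta_n\,dm,\qquad e\in\mc M,
\]
with $C_1\ge1$ independent of $n,z,L$. By the Hahn--Banach theorem there is a function $\tilde\delta$ with
\[
|\tilde\delta|\le C_1L\,\theta_n
\]
on which $\kappa,\alpha_{b_i},\beta_{b_i}$ take the same values as on $\delta$. For fixed $L$, these values tend to zero as $n\to\infty$, uniformly in $z$.

\smallskip\noindent\textit{Step 3; Extrapolation:}
Put $\varrho:=(C_1L)^{-1}$. For $|\tau|<\varrho$, the imaginary part of
\[
\ell(\tau):=s+\ell_{z_n}+\tau\tilde\delta
\]
takes its values in a compact subinterval of $(-\pi,0)$. Hence the matrix $(K_{\ell(\tau)}(b_i,b_j))$ has positive definite imaginary part. For a unit vector $y\in\C^r$, the function
\[
h(\tau):=-y^*\big(K_{\ell(\tau)}(b_i,b_j)\big)^{-1}y
\]
therefore maps the disc $|\tau|<\varrho$ into $\C^+$. By the Schwarz lemma,
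\begin{equation}\label{schwarz}
|h(\tau)-h(0)|\le2\Im h(0),\qquad|\tau|\le\varrho/2 .
\end{equation}
By Lemma~\ref{gauge} and Step 1, there are coefficients $c_{ij}$, independent of $\tau$, with
\[
h(\tau)=\sum_{i,j}c_{ij}\,e^{\tau\beta_{b_i}(\tilde\delta)+\tau\alpha_{b_j}(\tilde\delta)}\,
H_{ij}(\zeta_n+\tau\kappa\tilde\delta).
\]
For large $n$ this formula continues $h$ to $|\tau|\le1$. We have $h(0)=y^*F(z_n)y$. Since $\delta$ and $\tilde\delta$ give the same values of all the functionals involved, Lemma~\ref{gauge} also yields $h(1)=y^*F(x+\eta_nz)y$.

Apply Lemma~\ref{bernstein} to the finitely many functions
\[
(\zeta,t,t')\mapsto e^{t_i'+t_j}H_{ij}(\zeta_0+\zeta),\qquad(\zeta,t,t')\in\C^g\times\C^r\times\C^r .
\]
Together with \eqref{schwarz} it gives $|h(1)-h(0)|\le CL^d\Im h(0)$ for $n\ge n_0(L)$. As $y$ was arbitrary, the assertion follows.
\end{proof}

\begin{lemma}\label{linear}
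Assume that $N(x)=r$, and put $f:=-1/M$. Then, locally uniformly on $\C^+$,
\[
\frac{\Im f(x+\eta_nz)}{\Im f(z_n)}\to\Im z .
\]
\end{lemma}

\begin{proof}
\textit{Step 1; Rescaling:}
The kernel $\omega(x;\cdot,\cdot)$ has rank $r$ and is holomorphic in its first variable. So $W:=(\omega(x;b_i,b_j))$ is positive definite for a dense open set of $r$-tuples. Choose an admissible tuple in $D_0^r$ with this property. By Definition~\ref{typical} and \eqref{ImF}, as $z\to x$ nontangentially,
\begin{equation}\label{asymp}
F=f\cdot(W^{-1}+o(1)),\qquad\Im F=\Im f\cdot(W^{-1}+o(1)).
\end{equation}
Put
\[
\gamma_n:=\Im f(z_n)=\frac{\Im M(z_n)}{|M(z_n)|^2},\qquad
U_n(z):=\frac{\tr\Im F(x+\eta_nz)}{\gamma_n}.
\]
The functions $U_n$ are positive and harmonic, and $U_n(i)\to\tr W^{-1}$. Write $U_n(z)=p_n\Im z+\mc P\sigma_n(z)$ with $p_n\ge0$ and a positive measure $\sigma_n$.

It suffices to prove that $\sigma_n(J)\to0$ for each interval $J=[-k,k)$, $k\in\mathbb N$. In that case every limit function of $(U_n)$ is a multiple of $\Im z$. So $U_n(z)\to(\tr W^{-1})\Im z$, and \eqref{asymp} gives the lemma.

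Fix $J$ and $L\ge1$, and apply Lemma~\ref{growth} with $A=k+1$. Since $\gamma_n\le|M(z_n)|^{-1}$, for large $n$ we get
\begin{equation}\label{good}
U_n(z)\le CL^d,\quad\|F(x+\eta_nz)\|\le\frac{CL^d}{|M(z_n)|}
\qquad\text{if }|z|\le A,\ L_n(z)\le L .
\end{equation}
Here and below, $C$ is independent of $n$ and $L$.

\smallskip\noindent\textit{Step 2; The set where $L_n$ is large:}
Let
\[
\Delta_n:=\{t\in J:\ L_n(t)>L-\log3\}.
\]
Jensen's inequality gives $\int_Je^{L_n(t)/2}dt\le C$, and hence $|\Delta_n|\le Ce^{-L/2}$.

For a half-open dyadic interval $I\subseteq J$ of length at most one, let $z_I$ be the point at height $|I|$ above its midpoint. Call $I$ good if $L_n(z_I)\le L$, and bad otherwise. Intervals of length one are good. For good $I$, \eqref{good} gives
\[
\sigma_n(I)\le C|I|\,U_n(z_I)\le CL^d|I| .
\]
A maximal bad interval satisfies the same estimate, since its parent is good.

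All bad intervals lie in $\Delta_n$. Indeed, $|t'-t|\le3|t'-z_I|$ for $t\in I$ and $t'\in\R$, so that $L_n(t)\ge L_n(z_I)-\log3$. Outside the union of the bad intervals, $\sigma_n$ is absolutely continuous on $J$ with density at most $CL^d$. Altogether, $\sigma_n$ is absolutely continuous on $J\setminus\Delta_n$, and
\[
\sigma_n(\Delta_n)\le CL^de^{-L/2}.
\]

\smallskip\noindent\textit{Step 3; The remaining set:}
If $t\in J\setminus\Delta_n$, then $L_n(t+iy)\le L_n(t)\le L$ for all $y>0$. By \eqref{ImF} and \eqref{good}, for almost every such $t$,
\[
U_n(t+i0)\le CL^{2d}\,\frac{\tr\Im G(x+\eta_nt+i0)}{\Im M(z_n)} .
\]
Integrate, and use \eqref{omega} and the inequality $\mu(I_{k\eta_n}(x))\le C\eta_n\Im M(z_n)$. This gives
\[
\sigma_n(J\setminus\Delta_n)\le CL^{2d}\,\frac{\mu_{ac}(I_{k\eta_n}(x))}{\mu(I_{k\eta_n}(x))}\to0 .
\]
Thus $\limsup_n\sigma_n(J)\le CL^de^{-L/2}$. Now let $L\to\infty$.
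\end{proof}

\begin{proof}[Proof of Proposition~\ref{mult}]
Let $X$ be the set of typical points with $N(x)\ge r(x)$. We show that $X$ is countable.

Let $x\in X$. By Lemma~\ref{rank}, $\dim\ker B(\zeta)=N(x)$ for every $\zeta\in\mc Z(x)$. So every sequence $\eta_n\downarrow0$ has a subsequence to which Lemma~\ref{linear} applies. Differentiating its conclusion, we find
\[
\frac{\eta\,f'(x+\eta z)}{\Im f(x+i\eta)}\to1\qquad(\eta\downarrow0),
\]
locally uniformly on $\C^+$. Hence there is $k\in\mathbb N$ such that $f'\ne0$ and $|\arg f'|<\frac\pi4$ in the truncated cone $|\Re z-x|\le\Im z\le\frac1k$. Let $X_k$ be the set of points of $X$ for which this holds.

Suppose that $x,x'\in X_k$ and $0<x'-x<\frac2k$. Join $x$ to $x'$ by two segments with directions $e^{i\pi/4}$ and $e^{-i\pi/4}$. They lie in the two cones, so $\Re f$ increases strictly along this path. However, $f=-1/M$ tends to zero at both ends. This contradiction shows that each $X_k$ is countable.
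\end{proof}

\begin{flushleft}\textbf{Stage 3: Smooth symbols.}\end{flushleft}

\begin{proposition}\label{smooth}
If $\varphi\in C^{2g+1}(\Gamma)$, then $\mu_{sc}=0$.
\end{proposition}

\noindent
We need an upper bound for the resolvent, valid for every bounded symbol.

\begin{lemma}\label{upper}
For $b\in D$ and $z=x+i\eta\in\C^+$,
\[
\nu(I_\eta(x))^{2g-1}\,|G_s(z;b,b)|\le C_b\,|q_b(z)| .
\]
\end{lemma}

\begin{proof}
By (F4), no $v\in\mathbb S$ vanishes to order more than $2g-2$ at a point of $\Gamma$. For $g\ge2$, compactness of $\mathbb S\times\Gamma$ and the usual sublevel estimate give $m\{|v|<\varepsilon\}\le C\varepsilon^{1/(2g-2)}$, uniformly in $v$. For $g=1$, the functions $|v|$ are bounded below. In both cases $\int_\Delta|v|\,dm\ge c\,m(\Delta)^{2g-1}$ for all Borel sets $\Delta\subseteq\Gamma$. With $\theta:=\eta/|\varphi-z|$ it follows that
\[
e:=\min_{v\in\mathbb S}\int|v|\,\theta\,dm\ge c\,\nu(I_\eta(x))^{2g-1}.
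\]

Put $y:=\Im\ell_z$. By the Hahn--Banach theorem there is a real function $\delta$ with $\kappa\delta=\kappa(y+\frac\pi2)$ and $|\delta|\le C_2\theta/e$. Here $C_2$ does not depend on $z$, and we take it so large that $\tau:=e/(2C_2)\le\frac12$. The function
\[
y':=y-\tau\big(y+\tfrac\pi2\big)+\tau\delta
\]
satisfies $\kappa y'=\kappa y$. It takes values in $(-\pi,0)$, at distance at least
\[
\tau\tfrac\pi2+(1-\tau)\theta-\tfrac12\theta\ge\tau
\]
from the endpoints.

Choose $s'$ in a fixed fundamental parallelepiped with $s'\equiv s+\Re\xi(z)$ modulo $\Lambda$. Then $\Im e^{s'+iy'}\le-c\tau$, so that $\|T(e^{s'+iy'})^{-1}\|\le C/\tau$. By \eqref{diag} and periodicity,
\[
|\Phi_b(s+\xi(z))|=|\Phi_b(\kappa(s'+iy'))|\le C_b/\tau .
\]
A second application of \eqref{diag}, with $\ell=s+\ell_z$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smooth}]
Let $x$ be typical, and choose $b\in D_0$ with $\omega(x;b,b)>0$. For small $\eta$ and $z=x+i\eta$,
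\[
\nu(I_\eta(x))\le C\mu(I_\eta(x))\le C\eta\,\Im M(z)\le C\eta\,|G_s(z;b,b)| .
\]
By Lemma~\ref{upper}, $\nu(I_\eta(x))^{2g}\le C\eta|q_b(z)|$. For each $\varepsilon\in(0,1)$ we have
\[
\log|q_b(z)|\le m_b\{|\varphi-x|<\varepsilon\}\log\tfrac1\eta+\log\tfrac1\varepsilon .
\]
Since $\nu(\{x\})=0$, this gives $|q_b(z)|\le\eta^{-o(1)}$. Therefore
\[
\nu(I_\eta(x))=o\big(\eta^{1/(2g+1)}\big).
\]
By Taylor's formula, there is no point of $\varphi^{-1}(x)$ at which all derivatives of orders $1,\dots,2g$ vanish. So every critical point in $\varphi^{-1}(x)$ is isolated among the critical points of $\varphi$. There are only countably many isolated critical points. Hence $\mu_{sc}$-almost every $x$ is not a critical value of $\varphi$.

Near a point $x$ which is not a critical value, the images of $m$ and of $v_j\,dm$ under $\varphi$ have $C^1$ densities. Thus $\log|\varphi-x|$ is integrable and $\xi'$ is bounded near $x$, which means that $x\in R$. Proposition~\ref{location} now gives $\mu_{sc}=0$.
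\end{proof}

\begin{flushleft}\textbf{Stage 4: Proofs of the main theorems.}\end{flushleft}

\begin{proof}[Proof of Theorem~\ref{main1}]
The set $Z:=(\R\setminus R)\cup(\Sigma\setminus\Sigma^\circ)$ has Lebesgue measure zero and does not depend on $s$. By Proposition~\ref{average}, $E_s(Z)=0$ for almost every $s$. For these $s$, Proposition~\ref{location} shows that the singular continuous part vanishes, and every eigenvalue in $\Sigma$ lies in $R\cap\Sigma^\circ$. Proposition~\ref{embedded} excludes such eigenvalues for almost every $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By \S2.1 we may take $T=T_s$ with $\chi=1$. The bound in $(i)$ is Lemma~\ref{clifford}, and Example~\ref{sharp} shows that it is attained. The same lemma gives $r(x)\le\lfloor\frac{g+1}2\rfloor$, so $(ii)$ follows from Proposition~\ref{mult}. Items $(iii)$ and $(iv)$ are contained in Propositions~\ref{location} and \ref{smooth}.
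\end{proof}

\appendix
\section{Appendix: Examples}

The first two examples show that both restrictions in Theorem~\ref{main1} are needed. They use the fact that $T(v)1=0$ for $v\in\mc N$. Throughout, $\chi=1$.

\begin{example}[Eigenvalues in gaps persist]
Let $\varphi=v_1$. This function is strictly positive on $\Gamma_1$ and strictly negative on the other curves. So $0$ is an eigenvalue of $T_0$ in a gap of $\Sigma$. As an operator on $H^2$, $T_s=B(s)^{-1}T(e^s\varphi)$ depends continuously on $s$ in norm. Hence $T_s$ has a discrete eigenvalue for all $s$ near $0$.
\end{example}

\begin{example}[Exceptional weights exist]
Let $g\ge2$. The real-analytic function $v_2/v_1$ is not constant on any arc, by (F1) and (F4). Let $c$ be its value at a point where its derivative is nonzero, and put $\varphi:=v_2-cv_1$. Then $\varphi$ changes sign on one boundary curve, so $0\in\Sigma^\circ$. Thus $0$ is an embedded eigenvalue of $T_0$.
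\end{example}

\begin{example}[Maximal multiplicity]\label{sharp}
Let $P$ be a monic real polynomial with $2g+2$ simple zeros, all real. Choose $D$ with a conformal map $y$ onto the complement, in the Riemann sphere, of the $g+1$ real segments where $P\le0$. Let $a$ be the pole of $y$. The function $y$ is real on $\Gamma$.

The double of $D$ is the Riemann surface of $\sqrt P$. The differential $i\,dy/\sqrt{P(y)}$ is holomorphic on it, is real along $\Gamma$, and vanishes to order $g-1$ at $a$. Write it as $v\,dm$ with a real $v\in\mc N$, and put
\[
k:=\Big\lfloor\frac{g-1}2\Big\rfloor,\qquad\varphi(w):=\frac{v(w)}{|w-a|^{2k}} .
\]
The symbol is nonconstant, since $\int v\,dm=0$.

For $0\le j\le k$, the function $f_j:=y^j(w-a)^k$ belongs to $H^\infty$, and on $\Gamma$
\[
\varphi\,\overline{f_j}\,dm=\frac{y^j}{(w-a)^k}\,\frac{i\,dy}{\sqrt{P(y)}} .
\]
The right side is holomorphic in $D$, because $j+k\le g-1$. By Cauchy's theorem it annihilates $H^2$, so $T_0f_j=0$. The eigenvalue $0$ therefore has multiplicity $k+1=\lfloor\frac{g+1}2\rfloor$.
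\end{example}

\end{document}
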